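\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\TCO}{\mathsf{TC}^0}
\newcommand{\NCI}{\mathsf{NC}^1}
\newcommand{\ACO}{\mathsf{AC}^0}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\EVAL}{\mathrm{EVAL}}
\newcommand{\spn}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\de}{de}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\ser}{ser}
\DeclareMathOperator{\pll}{par}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mux}{mux}

\begin{document}

\title{Visibly Pushdown Languages Between $\TCO$ And $\NCI$}
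\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which visibly pushdown languages (VPLs) are $\NCI$-complete. We introduce a linear-algebraic property of finite algebras, being \emph{tangled}, which does for VPLs what non-solvability does for regular languages in Barrington's theorem. Our main result is a gap theorem. A VPL whose context algebra is tangled is $\NCI$-complete, and every other VPL has polynomial-size threshold circuits of depth $O(\log^\delta n)$ for some $\delta<1$. If $\NCI$ requires threshold depth $\log^{\Omega(1)}n$, then the criterion characterizes $\NCI$-completeness exactly.

We also answer two questions of G\"oller and Grosshans. Under the same hypothesis there is no $\TCO$/$\NCI$ dichotomy: the VPLs have infinitely many degrees strictly between the two classes. Without any hypothesis, it is decidable whether a given VPL is in $\TCO$ if, and only if, $\TCO=\NCI$. All results apply to regular tree languages in bracket notation.
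\end{abstract}

\maketitle

\section{Introduction}

The circuit complexity of a regular language is governed by the groups in its syntactic monoid. Barrington proved that the word problem of every non-solvable finite group is $\NCI$-complete~\cite{Bar89}. Barrington and Th\'erien proved that solvable monoids recognize only languages in $\mathsf{ACC}^0\subseteq\TCO$~\cite{BT88}. Thus every regular language is in $\TCO$ or is $\NCI$-complete, and an algorithm can name an alternative that holds~\cite{BCST92}.

The input-driven or \emph{visibly pushdown languages} (VPLs)~\cite{Meh80,AM04} include the regular tree languages in bracket notation, and hence the expression evaluation problem of every finite algebra. They still lie in $\NCI$~\cite{Bus87,Dym88,Loh01}. However, groups are no longer the only source of hardness, as the evaluation of monotone Boolean formulas shows. At the end of their study of the VPLs in $\ACO$, G\"oller and Grosshans~\cite{GG26} ask whether one can determine effectively which VPLs are in $\TCO$, and whether the VPLs have a $\TCO$/$\NCI$ dichotomy. We answer both questions and give the counterpart of Barrington's criterion.

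\medskip\noindent{\bf Related work.}
Earlier classifications concern special classes. Visibly counter languages are treated in~\cite{KLL15,HKLL15}. Caussinus and Lemieux~\cite{CL94} and Berman et al.~\cite{BDLMT97} give algebraic conditions for the $\NCI$-completeness of expression evaluation over loops and quasigroups, and the latter also give a sufficient condition for membership in $\TCO$. Ganardi et al.~\cite{GHKL18} prove a $\TCO$/$\NCI$ dichotomy for expressions over finite semirings. In the probabilistic setting of broadcasting on trees, Moitra, Mossel and Sandon~\cite{MMS20} conjecture that inference is $\NCI$-complete wherever it is possible but linear statistics fail, and they prove this for one model. Our criterion expresses a similar principle in the worst case.

We use the syntactic $\mathrm{Ext}$-algebras of~\cite{CKL18,GG26} and the tree balancing theorem of Ganardi and Lohrey~\cite{GL18}. Tests for membership in an affine hull are familiar from promise constraint satisfaction~\cite{BGWZ20}. Working with sets of candidate values recalls Henckell's pointlike sets~\cite{Hen88}. The construction of our intermediate languages uses the protocols of Karchmer and Wigderson~\cite{KW90} and Spira's decomposition of formulas~\cite{Spi71}.

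\medskip\noindent{\bf Our contribution.}
Consider a term whose leaves range over prescribed sets. It \emph{blurs} a set $P$ if every value in $P$ is taken on some input that, to every additive test, looks like an input of each other value in $P$. An algebra is \emph{tangled} if it has a non-trivial family of sets each of which is blurred by a term whose leaves range over sets of the same family.

We prove that a VPL is $\NCI$-complete if its context algebra is tangled, and that otherwise it has threshold circuits of depth $O(\log^\delta n)$ with $\delta<1$. The hardness proof does not simulate gates one at a time. It shows that in a tangled algebra every function into a set of the family, whatever its number of variables, is a term in functions of boundedly many variables. For the upper bound, additive tests are used to discard candidate values.

Since $\TCO=\NCI$ has not been ruled out, separations need a hypothesis. Let $\beta$ be the infimum of all $\delta$ such that $\NCI$ has polynomial-size threshold circuits of depth $O(\log^\delta n)$. The best simulation known to us has depth $O(\log n/\log\log n)$, which is consistent with $\beta=1$. Already if $\beta>0$, our criterion is exact, and an explicit sequence of VPLs meets infinitely many degrees strictly between $\TCO$ and $\NCI$. Finally, we translate Post's correspondence problem into VPLs that are $\NCI$-complete on positive instances and in $\TCO$ on negative ones.

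\medskip\noindent{\bf Organization.}
Section~\ref{S prelim} fixes notation and states the results. Section~\ref{S terms} passes from words to terms and back. Section~\ref{S blur} analyzes blurring over the rationals and modulo integers. Section~\ref{S main} proves the main theorem and constructs the intermediate languages. Section~\ref{S undec} proves undecidability, and Section~\ref{S concl} concludes.

\section{Preliminaries}\label{S prelim}

We write $[i,j]$ for $\{i,\dots,j\}$. A visibly pushdown alphabet $\Sigma$ is split into call, internal and return letters, and $\Sigma^\triangle$ is the set of \emph{well-matched} words, in which calls and returns nest like brackets. A deterministic visibly pushdown automaton (DVPA) pushes a symbol on each call, pops one on each return, and otherwise leaves the stack unchanged. As in~\cite{GG26}, the VPLs are the subsets of $\Sigma^\triangle$ accepted by DVPAs.

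A \emph{context} is a pair $(u,v)$ with $uv\in\Sigma^\triangle$. On the set $\Con(\Sigma)$ of contexts we use three operations:
\begin{gather*}
(u,v)\circ(x,y)=(ux,yv),\\
(u,v)\triangleleft(x,y)=(uvx,y),\qquad (u,v)\triangleright(x,y)=(x,yuv).
\end{gather*}
For $L\subseteq\Sigma^\triangle$ let $(u,v)\equiv_L(u',v')$ if $xuwvy\in L\Leftrightarrow xu'wv'y\in L$ for all $(x,y)\in\Con(\Sigma)$ and $w\in\Sigma^\triangle$. The quotient $O_L$ of $\Con(\Sigma)$ by $\equiv_L$ is the second component of the syntactic $\mathrm{Ext}$-algebra of $L$. For a VPL it is finite and computable from a DVPA~\cite[Sections 3 and 6]{GG26}.

If $(u,v)\equiv_L(u',v')$, then the words $uv$ and $u'v'$ are interchangeable in every context. So $\equiv_L$ is compatible with all three operations. We call $\bA_L=(O_L;\circ,\triangleleft,\triangleright)$ the \emph{context algebra} of $L$.

\subsection{Complexity and logic}

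Circuit families are non-uniform, as in~\cite{GG26}. \emph{Threshold circuits} have NOT gates and AND, OR and majority gates of unbounded fan-in. For real $\delta\ge0$, let $\TC^\delta$ be the class of languages with threshold circuits of polynomial size and depth $O(\log^\delta n)$. We put
\[
\de(L)=\inf\{\delta\mid L\in\TC^\delta\},\qquad
\beta=\inf\{\delta\mid \NCI\subseteq\TC^\delta\}\le1,
\]
and call $\de(L)$ the \emph{depth exponent} of $L$.

Completeness refers to many-one reductions computable in $\TCO$. If $K$ reduces to $L$, even by a constant-depth Turing reduction, then $\de(K)\le\de(L)$. In particular, every VPL $L$ has $\de(L)\le\beta$, with equality if $L$ is $\NCI$-complete.

Our upper bounds involve the sequence
\[
\alpha_0=0,\qquad \alpha_{k+1}=\frac{\beta}{1+\beta-\alpha_k}.
\]
By induction it is non-decreasing and satisfies $\alpha_k\le k/(k+1)$, with equality if $\beta=1$. If $\beta>0$, then $\alpha_k<\beta$ for all $k$, and $\gamma_k=1/(1+\beta-\alpha_k)$ satisfies
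\begin{equation}\label{E balance}
0<\gamma_k<1\qquad\text{and}\qquad \gamma_k\beta=1-\gamma_k+\gamma_k\alpha_k=\alpha_{k+1}.
\end{equation}

A binary tree is \emph{perfect} if all its leaves have the same depth. We use four standard facts.
\begin{enumerate}
\item[(F1)] Counting, iterated addition, iterated multiplication and division of integers are in $\TCO$~\cite{CSV84,HAB02}. By counting, so is the computation of the parse tree of a bracketed expression together with its ancestor relation.
\item[(F2)] Boolean formulas, given as strings, can be evaluated in $\NCI$~\cite{Bus87}.
\item[(F3)] Every formula of monadic second-order logic (MSO) on labelled binary trees is equivalent to a finite tree automaton~\cite{TW68}. So on perfect trees of height $D\ge1$, for each fixed choice of nodes for its free variables, it is evaluated by a fan-in two circuit of depth $O(D)$.
\item[(F4)] For $\delta>\beta$, each output of a fan-in two circuit of depth $k\ge1$ has a threshold circuit of size $2^{O(k)}$ and depth $O(k^\delta)$. To see this, unfold the circuit into a formula and use (F2).
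\end{enumerate}

\subsection{Main result}

An \emph{algebra} $\bA$ is a finite set $A$ with finitely many operations of positive arity. A \emph{term} $t$ is a finite ordered tree whose inner nodes are labelled by operations of the appropriate arity. Its leaves, which form the set $\Lambda$, are regarded as distinct variables. An \emph{assignment} $x\in A^\Lambda$ gives a value $x_v$ to every node $v$, and $t(x)$ is the value of the root. We encode $x$ by the vector $\hat x\in\{0,1\}^{\Lambda\times A}$ that has a $1$ exactly at the coordinates $(\ell,x_\ell)$.

\begin{defi}[Families and schemes]
A \emph{family} is a set $\cF$ of non-empty subsets of $A$ that contains all singletons and is closed under taking non-empty subsets. An \emph{$\cF$-scheme} is a term $t$ together with a set $P_\ell\in\cF$ for each leaf $\ell$. For a given scheme we write
\[
X=\prod_{\ell\in\Lambda}P_\ell,\qquad X_a=\{x\in X\mid t(x)=a\}.
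\]
For a commutative ring $K$, we write $\spn{X_a}{K}$ for the $K$-linear span of $\{\hat x\mid x\in X_a\}$.
\end{defi}

\begin{defi}[Blurring and tangles]
A scheme \emph{blurs $P\subseteq A$ over $K$} if for every $b\in P$ there is an assignment $x^b\in X_b$ such that
\[
\hat x^b\in\spn{X_a}{K}\qquad\text{for all }a\in P.
\]
A family $\cF$ is a \emph{tangle} if it contains a set with two elements and each of its members is blurred over $\Z$ by some $\cF$-scheme. An algebra is \emph{tangled} if it has a tangle.
\end{defi}

A scheme that blurs $P$ also blurs the subsets of $P$. A singleton is blurred by a scheme consisting of one leaf.

\begin{exa}
Consider $(x_1\wedge x_2)\vee(x_3\wedge x_4)$ with all leaf sets equal to $\{0,1\}$. The set $X_0$ contains $0000$ and its four neighbours, and $X_1$ contains $1111$ and its four neighbours. So both integer spans contain every $\hat x$, and the two-element lattice is tangled.

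Next let $G$ be a non-trivial perfect subgroup of a finite monoid, and consider $x_1x_2x_3$ with all leaf sets equal to $G$. Fix $a\in G$ and write $[i,g]$ for the unit vector $(i,g)$ modulo $\spn{X_a}{\Z}$. We have $[1,g]+[2,h]=[1,gh]+[2,1]$, so $g\mapsto[1,g]-[1,1]=[2,g]-[2,1]$ is a homomorphism into an abelian group. It is therefore trivial. Hence $[i,g]$ does not depend on $g$, for $i=1,2$ and then also for $i=3$. Again each span contains every $\hat x$, so non-solvable monoids are tangled.
\end{exa}

Our main result is the following gap theorem.

\begin{thm}\label{T main}
Let $L$ be a VPL.
\begin{enumerate}
\item If $\bA_L$ is tangled, then $L$ is $\NCI$-complete.
\item If $\bA_L$ is not tangled, then $\de(L)\le\alpha_k$ for $k=2^{|O_L|}$. In particular, $L\in\TC^\delta$ for some $\delta<1$.
\end{enumerate}
\end{thm}

The next two theorems show that the second case does not collapse to $\TCO$ when $\beta>0$, and that the cases cannot be told apart effectively.

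\begin{thm}\label{T inter}
There are VPLs $\cN_1,\cN_2,\dots$ with
$\beta-\frac1{r+1}\le\de(\cN_r)\le\alpha_r$ for all $r\ge1$.
\end{thm}

\begin{thm}\label{T undec}
From an instance of Post's correspondence problem one can compute a DVPA whose language is $\NCI$-complete if the instance has a solution, and is in $\TCO$ otherwise.
\end{thm}

The languages in both theorems are bracket encodings of regular tree languages.

\subsection{Corollary on dichotomy and decidability}

\begin{cor}\label{C main}\leavevmode
\begin{enumerate}
\item It is decidable whether the language of a given DVPA is in $\TCO$ if, and only if, $\TCO=\NCI$.
\item If $\beta>0$, then a VPL $L$ is $\NCI$-complete if, and only if, $\bA_L$ is tangled. The DVPAs with this property form a $\Sigma^0_1$-complete set.
\item If $\beta>0$, then there are infinitely many pairwise inequivalent VPLs that are neither in $\TCO$ nor $\NCI$-complete.
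\item If $\beta=1$, then $\de(\cN_r)=r/(r+1)$. So the number $\delta$ in Theorem~\ref{T main} cannot be chosen independently of $L$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\TCO=\NCI$, then every VPL is in $\TCO$. Otherwise the two outcomes of Theorem~\ref{T undec} exclude each other. This gives Point 1.

Let $\beta>0$, so that $\alpha_k<\beta$ for all $k$. Then the two outcomes of Theorem~\ref{T main} exclude each other. One can search for a tangle and its schemes, and Post's problem is $\Sigma^0_1$-complete. This gives Point 2. The numbers $\de(\cN_r)$ are smaller than $\beta$ and converge to $\beta$, so they take infinitely many positive values. This gives Point 3. For $\beta=1$ the two bounds of Theorem~\ref{T inter} agree, which gives Point 4.
\end{proof}

\section{Words, terms and the context algebra}\label{S terms}

Fix a VPL $L\subseteq\Sigma^\triangle$. We use the theorem of Ganardi and Lohrey~\cite{GL18} in the following form. From a tree of size $n$ over a fixed ranked alphabet one can compute in $\TCO$ an expression of depth $O(\log n)$ that evaluates to this tree and uses the following operations:
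\begin{itemize}
\item applying a symbol to trees;
\item applying a symbol to one hole and otherwise trees, which yields a tree with a hole;
\item substituting a tree, with or without a hole, into a tree with a hole.
\end{itemize}
The expression comes in extended connection representation, so the label at a given address is also computable in $\TCO$.

\begin{lem}\label{L balance}
From a well-matched word $w$ of length $n$ one can compute in $\TCO$ a perfect term over $\bA_L$ of height $O(\log n)$, together with an assignment, whose value is the class of a context $(u,v)$ with $uv=w$. This value determines whether $w\in L$.
\end{lem}

\begin{proof}
A non-empty well-matched word is uniquely of the form $cx$ or $axby$, where $c$ is internal, $a$ is a call, $b$ is a return and $x,y\in\Sigma^\triangle$. So $w$ corresponds to a tree over a constant $\varepsilon$, unary symbols $c$ and binary symbols $f_{a,b}$. Its preorder notation is obtained in $\TCO$: replace each call $a$ that is matched to $b$ by $f_{a,b}$, replace each return by $\varepsilon$, and append one more $\varepsilon$. Apply the balancing theorem to this tree.

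Represent a tree that stands for the word $z$ by any context $(u,v)$ with $uv=z$. Represent a tree with a hole that stands for $z\mapsto uzv$ by $(u,v)$. Then substitution is $\circ$. The trees with a hole $c(\square)$, $f_{a,b}(\square,y)$ and $f_{a,b}(x,\square)$ are represented by
\[
(c,\varepsilon),\qquad y\triangleright(a,b),\qquad ((a,b)\circ x)\triangleleft(\varepsilon,\varepsilon).
\]
Applying a symbol to trees is a combination of these cases. Finally, pad the resulting term using $\sigma=\sigma\circ(\varepsilon,\varepsilon)$, and pass to $\equiv_L$-classes.
\end{proof}

\begin{lem}\label{L words}
Any two distinct elements of $O_L$ can be named $a_0,a_1$ so that the following holds. For every sequence $(t_n)$ of terms over $\bA_L$ of polynomial size, there is a $\TCO$ function that maps each assignment $x$ with $t_n(x)\in\{a_0,a_1\}$ to a word that is in $L$ exactly if $t_n(x)=a_1$.
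\end{lem}

\begin{proof}
Fix a representative of each class in $O_L$, and evaluate $t_n$ in $\Con(\Sigma)$ on the representatives of the $x_\ell$. The result $(u,v)$ is obtained by concatenating their components, each once, in an order that depends only on $t_n$. This is done in $\TCO$. Output $u'uwvv'$, where the context $(u',v')$ and the word $w$ are fixed witnesses of $a_0\ne a_1$.
\end{proof}

\section{Weak blurring and checks}\label{S blur}

Integer spans are what the hardness proof needs, but they are awkward to compute in parallel. In this section we show that a family that is not a tangle already fails over $\Q$ or modulo a fixed integer. We then turn such a failure into tests that can be prepared in small depth.

\subsection{A local-global principle}

\begin{defi}
A scheme \emph{weakly blurs} $P$ if the rational affine hulls of the sets $\{\hat x\mid x\in X_a\}$, for $a\in P$, have a common point.
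\end{defi}

\begin{lem}\label{L local}
Suppose that every member of a family $\cF$ is weakly blurred by some $\cF$-scheme and, for every $q\ge2$, is blurred over $\Z/q\Z$ by some $\cF$-scheme. Then every member of $\cF$ is blurred over $\Z$ by some $\cF$-scheme.
\end{lem}

\begin{proof}
For each $Q\in\cF$ fix a scheme $S_Q$ that weakly blurs $Q$, and a common point $\pi_Q$ of the hulls. For $c\in Q$ let $Y_{Q,c}$ be the set of assignments of $S_Q$ with value $c$, and choose $y_{Q,c}\in Y_{Q,c}$. Clearing denominators, we find one $q\ge2$ such that each vector $q(\hat y_{Q,c}-\pi_Q)$ is an integer combination of differences $\hat y-\hat y'$ with $y,y'\in Y_{Q,c}$.

Let $P\in\cF$, and let $T$ be an $\cF$-scheme that blurs $P$ over $\Z/q\Z$, with witnesses $x^b$. Form $T'$ by replacing each leaf $\ell$ of $T$ by a copy of $S_{P_\ell}$. The coordinates of $T'$ fall into blocks, one for each $\ell$. For $x\in X$, let $x'$ be the assignment of $T'$ that equals $y_{P_\ell,x_\ell}$ on block $\ell$. It has the same value as $x$. We show that the assignments $(x^b)'$ witness that $T'$ blurs $P$ over $\Z$.

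Fix $a,b\in P$ and write
\begin{equation}\label{E modq}
\hat x^b=\sum_{z\in X_a}n_z\hat z+q\mu
\end{equation}
with integers $n_z$ and an integer vector $\mu$. Summing the coordinates of one leaf gives $\sum n_z\equiv1\pmod q$. After changing one $n_z$ by a multiple of $q$, we may assume $\sum n_z=1$. Then $\sum_c\mu(\ell,c)=0$ for each $\ell$. Moreover, if no $z\in X_a$ has $z_\ell=c$, then $q\mu(\ell,c)\in\{0,1\}$, and so $\mu(\ell,c)=0$.

Apply to \eqref{E modq} the linear map that sends the unit vector $(\ell,c)$, for $c\in P_\ell$, to $\hat y_{P_\ell,c}$ placed in block $\ell$. We obtain
\[
\widehat{(x^b)'}=\sum_{z\in X_a}n_z\widehat{z'}
+\sum_{\ell,c}\mu(\ell,c)\,q\,(\hat y_{P_\ell,c}-\pi_{P_\ell}),
\]
where each summand on the far right is placed in block $\ell$. The terms $\pi_{P_\ell}$ could be inserted because $\sum_c\mu(\ell,c)=0$.

If $\mu(\ell,c)\ne0$, pick $z\in X_a$ with $z_\ell=c$. Replacing block $\ell$ of $z'$ by any $y\in Y_{P_\ell,c}$ preserves the value $a$. Hence every difference $\hat y-\hat y'$ with $y,y'\in Y_{P_\ell,c}$, placed in block $\ell$, lies in the integer span of the assignments of $T'$ with value $a$. So does the whole right-hand side.
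\end{proof}

\subsection{Computing checks}

Let all operations of $\bA$ be binary. A \emph{weight} over $K$ on a scheme is a map $h\colon\Lambda\times A\to K$, and we put $h(x)=\sum_\ell h(\ell,x_\ell)$. A \emph{check} is a triple $(a,q,h)$, where $h$ is a weight over $\Z/q\Z$ that vanishes on $X_a$. An assignment $x\in X$ \emph{passes} the check if $h(x)=0$. If it does not pass, then $t(x)\ne a$.

\begin{lem}\label{L checks}
Let $\cF$ be a family and $P\in\cF$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] for some $q\ge2$, no $\cF$-scheme blurs $P$ over $\Z/q\Z$;
\item[(b)] no $\cF$-scheme weakly blurs $P$.
\end{enumerate}
Then fan-in two circuits of depth $O(D\log(D+1))$ compute, from any perfect $\cF$-scheme of height $D\ge1$, an element $b\in P$ and a list of $2^{O(D)}$ checks such that no $x\in X_b$ passes all of them. The checks have their first components in $P$ and moduli at most $2^{O(D)}$.
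\end{lem}

\begin{proof}
\emph{Case (a).} Let $K=\Z/q\Z$, and let $W_a$ be the group of weights over $K$ that vanish on $X_a$. By duality of finite abelian groups, $\hat x\in\spn{X_a}{K}$ holds exactly if $h(x)=0$ for all $h\in W_a$. As the scheme does not blur $P$, there is $b\in P$ such that no $x\in X_b$ is annihilated by all the groups $W_a$ with $a\in P$.

Assignments and weights are labellings of the leaves over fixed finite alphabets, and $t(x)$ and $h(x)$ are computed by tree automata. So this property of $b$ is MSO-definable, and (F3) finds such a $b$.

Order $\Lambda\times A$ lexicographically, with the leaves from left to right. For $a\in P$, a coordinate $i$ and $c\in K$, consider the lexicographically least $h\in W_a$ that is zero before $i$ and equals $c$ at $i$, if there is one. These weights generate $W_a$, as one sees by clearing one coordinate after another. Their entries are MSO-definable with two leaves as parameters. We compute them by (F3) and output the checks $(a,q,h)$.

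\emph{Case (b).} Let $h_0$ be the weight that is $1$ on all coordinates of the first leaf and $0$ elsewhere, so that $h_0(x)=1$ for every $x$. The affine hull belonging to $a$ consists of the vectors in $\spn{X_a}{\Q}$ on which $h_0$ is $1$. So $h_0$ vanishes on $\bigcap_{a\in P}\spn{X_a}{\Q}$. By linear algebra there are rational weights $h^a$ with
\begin{equation}\label{E sum}
\sum_{a\in P}h^a=h_0\qquad\text{and}\qquad h^a\text{ vanishes on }X_a\quad(a\in P).
\end{equation}
A solution of \eqref{E sum} modulo a prime $p$ gives checks $(a,p,h^a)$ such that no assignment passes all of them. So $b$ can be arbitrary, and it remains to find such a solution.

We first make the conditions local. Over any commutative ring, a weight $h$ vanishes on $X_a$ if, and only if, it extends to all pairs of a node and an element of $A$ so that $h(\mathrm{root},a)=0$ and
\begin{equation}\label{E local}
h(v,x_v)=h(v_1,x_{v_1})+h(v_2,x_{v_2})
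\end{equation}
for all $x\in X_a$ and all nodes $v$ with children $v_1,v_2$. Sufficiency follows by telescoping. For necessity, define $h(v,x_v)$ as the sum of $h(\ell,x_\ell)$ over the leaves $\ell$ below $v$, and set the remaining new entries to $0$. This does not depend on the choice of $x\in X_a$. Indeed, if $x,x'\in X_a$ agree at $v$, then replacing the part of $x$ below $v$ by that of $x'$ gives another element of $X_a$, and so the two sums agree.

The pairs $(x_{v_1},x_{v_2})$ that occur in \eqref{E local} are MSO-definable. Thus in depth $O(D)$ we turn \eqref{E sum} into a linear system with coefficients in $\{-1,0,1\}$. It has $O(1)$ unknowns and equations per node, and each equation involves only a node and its children. The system has a rational solution. By Cramer's rule it has one with a common denominator of at most $2^{2^{O(D)}}$. Since the product of the primes up to $M$ is $2^{\Omega(M)}$, it is solvable modulo some prime $p\le2^{O(D)}$.

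We try all these primes in parallel. Going up the tree, compute for each node $O(1)$ equations that describe which values of its unknowns extend to a solution in its subtree. If the system is solvable, go down the tree and choose the values. Both steps are Gaussian elimination in bounded dimension, and take $O(1)$ field operations and zero tests per node.

Store field elements as fractions of residues, so that no inverses are needed. Each operation is then an $\NCI$ computation on $O(D)$ bits and has depth $O(\log(D+1))$. At the end, convert the fractions to residues by table lookup and select a successful prime. This last step has depth $O(D)$.
\end{proof}

\section{Proof of the main theorem}\label{S main}

\subsection{Proof outline for Theorems~\ref{T main} and~\ref{T inter}}

Let $L$ be a VPL, and recall that $L\in\NCI$. If $\beta=0$, all claimed bounds on depth exponents are trivial, so in proving them we assume $\beta>0$.
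\begin{enumerate}
\item If $\bA_L$ is tangled, then terms over $\bA_L$ simulate $\NCI$ (Proposition~\ref{P hard}). By Lemma~\ref{L words}, $L$ is $\NCI$-complete.
\item If $\bA_L$ is not tangled, we test in $\TCO$ whether the input is well-matched and apply Lemma~\ref{L balance}. We evaluate the resulting term by Proposition~\ref{P easy}, using the family of all non-empty subsets of $O_L$ and the candidate set $O_L$ at every node. This gives $\de(L)\le\alpha_k$ for $k=2^{|O_L|}$.
\item Theorem~\ref{T inter} is the conjunction of Propositions~\ref{P Nupper} and~\ref{P Nlower}.
\end{enumerate}

\subsection{Lower bounds: tangled algebras}

Let $\cF$ be a tangle of an algebra $\bA$, whose operations may have any positive arity. An \emph{$\cF$-function} is a map $g\colon\{0,1\}^M\to A$ whose image belongs to $\cF$. The point of the next lemma is that $\rho$ does not depend on $M$.

\begin{lem}\label{L junta}
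There is a number $\rho$ such that every $\cF$-function $g$ can be written as $g(\xi)=t\bigl((g_\ell(\xi))_{\ell\in\Lambda}\bigr)$, where $t$ is a term and each $g_\ell$ is an $\cF$-function that depends on at most $\rho$ variables.
\end{lem}

\begin{proof}
For each $P\in\cF$ fix an $\cF$-scheme $T_P$ that blurs $P$ over $\Z$, along with its witnesses $x^b$. Let $B$ bound the number of leaves of these schemes. For $a,b\in P$, the relation $\hat x^a\in\spn{X_b}{\Z}$ can be written as
\begin{equation}\label{E relation}
\hat y_1+\dots+\hat y_k=\hat z_1+\dots+\hat z_k,
\qquad y_1=x^a,\quad y_2,\dots,y_k,z_1,\dots,z_k\in X_b.
\end{equation}
The two sides have equally many summands because all encodings have the same coordinate sum. By adding copies of $\hat x^b$ to both sides, we make $k$ independent of $P$, $a$ and $b$. Put $m=2k+1$ and $\rho=B(B+m)$.

Say that $g$ has \emph{shape} $(c,s)$ if there are a set $P\in\cF$ containing the image of $g$, an element $b\in P$, and $s$ pairwise disjoint subcubes of $\{0,1\}^M$ of codimension $c$, such that $g$ is constant on each subcube and equals $b$ outside their union. Every $\cF$-function has shape $(M,2^M)$. We argue by induction on $(c,s)$, ordered lexicographically.

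If $s<B$ and $c<B+m$, then $g$ depends on at most $\rho$ variables and we are done. In the other cases we construct a map $\zeta$ from $\{0,1\}^M$ to the assignments $X$ of $T_P$, such that $\zeta(\xi)$ has value $g(\xi)$ and each function $\xi\mapsto\zeta(\xi)_\ell$ has a smaller shape. For that shape we use the set $P_\ell$ and the element $x^b_\ell$. The induction hypothesis then completes the proof.

\smallskip\noindent\emph{Case 1: $s\ge B$.}
Give each leaf $\ell$ of $T_P$ its own subcube $C_\ell$ among the $s$ given ones, and let $a$ be the value of $g$ on it. Since $\hat x^b\in\spn{X_a}{\Z}$, some element of $X_a$ agrees with $x^b$ at $\ell$. Let $\zeta$ be this element on $C_\ell$. On each remaining subcube let $\zeta=x^{a'}$, where $a'$ is the value of $g$ there. Outside the subcubes let $\zeta=x^b$. The function at leaf $\ell$ equals $x^b_\ell$ on $C_\ell$, so it has shape $(c,s-1)$.

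\smallskip\noindent\emph{Case 2: $s<B$ and $c\ge B+m$.}
For each pair of subcubes mark a variable that the two fix to different values. Each subcube $C$ fixes at least $m$ variables that are not marked for a pair containing $C$. Let $C^+$ arise from $C$ by freeing $m$ of them. The subcubes $C^+$ are still pairwise disjoint. Outside their union let $\zeta=x^b$.

Consider one subcube $C$, let $a$ be the value of $g$ on it, and take the relation~\eqref{E relation}. The subcube $C^+$ consists of $2^m$ translates of $C$. Identify the freed variables with the unit vectors $e_0,e_1,\dots,e_k,f_1,\dots,f_k$ of $\mathbb{F}_2^m$, and give the translate of $C$ by $v$ the index $e_1+v$. Thus $g=a$ at index $e_1$ and $g=b$ at all other indices. For $i,j\in[1,k]$ define
\[
\zeta=\begin{cases}
y_i&\text{at index }e_i,\\
z_j&\text{at the indices }e_i+f_j,\ \ e_i+f_j+e_0\ \text{ and }\ f_j+e_0,\\
x^b&\text{at all other indices.}
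\end{cases}
\]
By \eqref{E relation}, $\zeta(\xi)$ has value $g(\xi)$.

Fix a leaf $\ell$. Again by \eqref{E relation}, there is a permutation $\pi$ of $[1,k]$ with $(y_i)_\ell=(z_{\pi(i)})_\ell$ for all $i$. The indices in the first two lines are partitioned into the pairs
\begin{align*}
&\{e_i,\ e_i+f_j\}\ \text{ and }\ \{e_i+f_j+e_0,\ f_j+e_0\}&&\text{for }j=\pi(i),\\
&\{e_i+f_j,\ e_i+f_j+e_0\}&&\text{for }j\ne\pi(i).
\end{align*}
The two indices of a pair differ by a unit vector, so their translates form a subcube of codimension $c-1$. The function at leaf $\ell$ is constant on this subcube. Taking all $C$ together, this function has shape $(c-1,s')$ for some $s'$.
\end{proof}

\begin{prop}\label{P hard}
Let $\{a_0,a_1\}\in\cF$, and let $(f_n)$ be a sequence of Boolean functions in $\NCI$. There are terms $t_n$ of height $O(\log n)$ and functions $g_\ell\colon\{0,1\}^n\to A$, each depending on at most $\rho$ bits, such that
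$t_n\bigl((g_\ell(\xi))_\ell\bigr)=a_{f_n(\xi)}$ for all $\xi$.
\end{prop}

\begin{proof}
Take a circuit for $f_n$ of fan-in two and depth $O(\log n)$ in which the gates of level $j+1$ read only gates of level $j$. Going down the levels, we maintain a term whose leaves are $\cF$-functions of at most $\rho$ gates of the current level. We start with a single leaf, which maps the value $i$ of the output gate to $a_i$.

An $\cF$-function of $\rho$ gates of level $j+1$ is an $\cF$-function of $2\rho$ gates of level $j$. Replace it by the term given by Lemma~\ref{L junta}. There are only finitely many $\cF$-functions of $2\rho$ variables, so the height grows by a constant per level.
\end{proof}

\subsection{Below $\NCI$: algebras that are not tangled}

Let all operations of $\bA$ be binary, and let $\cF$ be a family. An input of $\EVAL(\cF)$ consists of a perfect term of height $d\ge1$, an assignment $x$, and a \emph{candidate set} $P_v\in\cF$ for every node $v$. It is promised that $x_v\in P_v$. The task is to compute all values $x_v$.

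\begin{prop}\label{P easy}
Let $\beta>0$, let $\bA$ not be tangled, and let $\cF$ have at most $k$ members that are not singletons. For every $\eta>0$, the problem $\EVAL(\cF)$ has threshold circuits of size $2^{O(d)}$ and depth $O(d^{\alpha_k+\eta})$.
\end{prop}

\begin{proof}
We use induction on $k$. If $\cF$ contains only singletons, the values are part of the input. Otherwise, since $\cF$ is not a tangle, Lemma~\ref{L local} yields a set $P\in\cF$ that satisfies the hypothesis of Lemma~\ref{L checks}. It is not a singleton. So
\[
\cF'=\{Q\in\cF\mid P\not\subseteq Q\}
\]
is a family to which the induction hypothesis applies with $k-1$.

Put $D=\lceil d^{\gamma_{k-1}}\rceil$. The $i$-th \emph{layer}, for $i\ge0$, consists of the nodes whose height is in $[iD+1,(i+1)D]$. Its \emph{base} consists of the nodes of height $iD$. For a node $v$ of this layer, let $T_v$ be the $\cF$-scheme formed by the subtree of $v$ cut off at the base, with the candidate sets of the base as leaf sets.

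\smallskip\noindent\emph{Preparation.}
Apply Lemma~\ref{L checks} to all schemes $T_v$ in parallel. This needs no values of nodes. By (F4) it takes threshold depth $O(D^{\beta+\eta})$ and size $2^{O(d+D\log D)}$. The size is $2^{O(d)}$ because $\gamma_{k-1}<1$.

\smallskip\noindent\emph{Evaluation.}
Process the layers from the bottom up, so that the values at the base of the current layer are known. For each node $v$ of the layer, these values form an assignment in the set $X$ of $T_v$. By (F1) we evaluate all checks for $T_v$ in constant depth. If some check fails, take the first such check $(a,q,h)$ and remove $a$ from $P_v$. If all checks pass, remove the element $b$ supplied by Lemma~\ref{L checks}.

In both cases the removed element lies in $P$ and differs from $x_v$. So the new candidate set belongs to $\cF'$ and still contains $x_v$. Give the nodes of the base their singleton sets. The layer now consists of instances of $\EVAL(\cF')$ of height at most $D$, which we solve in parallel in depth $O(D^{\alpha_{k-1}+\eta})$.

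\smallskip
The total size is $2^{O(d)}$. By \eqref{E balance} the total depth is
\[
O\bigl(D^{\beta+\eta}+(d/D)\,D^{\alpha_{k-1}+\eta}\bigr)=O(d^{\alpha_k+\eta}).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{T main}.

\subsection{The intermediate case}

Our languages are modelled on series-parallel electrical networks. A network carries a voltage $p$ and a current $q$. Each source prescribes one of its two quantities, and then the sources prescribe one of the two quantities of the whole network. Which one they prescribe is the value of a Boolean formula. An automaton can make use of this fact without evaluating the formula.

\begin{defi}
Fix $r\ge1$. We define \emph{bit expressions}, with values in $\mathbb{F}_2$, and \emph{networks}, with values in $\mathbb{F}_2^2$. Each has a \emph{rank}. Below, $j\in[1,r]$.
\begin{itemize}
\item The constants $0$ and $1$ are bit expressions of rank $0$.
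\item Let $c\in\{0,1\}$, and let $E,E_1,E_2$ be bit expressions with values $e,p,q$, where $E$ has rank less than $j$. The \emph{source} $\src^j_c(E,E_1,E_2)$ is a network of rank $j$. Its value is $(p,q)$, provided that $p=c$ if $e=1$, and $q=c$ if $e=0$.
\item Let $W,W'$ be networks of rank $j$ with values $(p,q)$ and $(p',q')$. Then $\ser^j(W,W')$ and $\pll^j(W,W')$ are networks of rank $j$. The first has value $(p+p',q)$, provided that $q=q'$. The second has value $(p,q+q')$, provided that $p=p'$.
\item If $W$ is a network of rank $j$ with value $(p,q)$, then $\diag^j(W)$ is a bit expression of rank $j$. Its value is $p$, provided that $p=q$.
\item If $E,E_1,E_0$ are bit expressions of rank at most $r$, then $\mux(E,E_1,E_0)$ is a bit expression of rank $r+1$. It has the value of $E_e$, where $e$ is the value of $E$.
\end{itemize}
An expression is undefined if a proviso fails anywhere in it. Let $\cN_r$ be the set of bit expressions with value $1$, written with brackets.
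\end{defi}

A finite bottom-up tree automaton computes ranks and values, so $\cN_r$ is a VPL. Note that the second and third arguments of a source may have any rank.

\begin{prop}\label{P Nupper}
We have $\de(\cN_r)\le\alpha_r$.
\end{prop}

\begin{proof}
Assume $\beta>0$ and fix $\eta>0$. The syntax of an input of length $n$ is checked in $\TCO$. It suffices to compute the values of all nodes under the promise that the expression is defined. Afterwards we can check at every node that the computed values obey the rules above, and this check succeeds exactly if the promise holds.

A \emph{region} is a connected set $U$ of nodes. Its \emph{ends} are its nodes without a child in $U$. It is \emph{$j$-prepared} if we are given the values of its bit nodes of rank at most $j$, and of all nodes outside $U$ whose parent is in $U$. We prove the following by downward induction on $j\in[0,r]$:
\begin{quote}
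For $1\le k\le\lceil\log n\rceil$, the values in a $j$-prepared region with at most $2^k$ ends can be computed by threshold circuits of size $n^{O(1)}$ and depth $O(k^{\alpha_{r-j}+\eta})$.
\end{quote}
The whole tree is $0$-prepared, so the case $j=0$ proves the proposition.

Let $j=r$. The values of the $\mux$ nodes follow from those of their children, and then so do the values of the sources. To find the first coordinate of a network node, descend to both children at each $\ser$ node and to the left child at each $\pll$ node. Stop at sources and at nodes outside $U$, and add their first coordinates. A node is reached exactly if all edges on the path to it are followed, so this takes constant depth. The second coordinate is symmetric.

Now assume the claim for some $j\ge1$, and let $U$ be $(j-1)$-prepared. Put $D=\lceil k^{\gamma_{r-j}}\rceil$. For $v\in U$ let $\lambda(v)$ be the number of ends of $U$ in the subtree of $v$. The $i$-th \emph{band} consists of the nodes with $2^{iD}\le\lambda(v)<2^{(i+1)D}$. There are at most $k/D+1$ bands. Let $V$ be a connected component of a band. Since $\lambda$ is additive over disjoint subtrees, every set of pairwise incomparable nodes in $V$ has fewer than $2^D$ elements. A child of a node of $V$ lies in $V$, in a lower band, or outside $U$.

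\smallskip\noindent\emph{Preparation.}
Give each network node $v\in V$ of rank $j$ an \emph{orientation} $o(v)\in\{0,1\}$. For a source it is the value of the first argument, which is known. For $\ser$ it is the conjunction of the orientations of the children, and for $\pll$ it is their disjunction. A child outside $V$ counts as having orientation $1$.

So $o(v)$ is the value of a formula in which fewer than $2^D$ gates have only constants as inputs. A maximal chain of gates that each have exactly one gate as input computes the identity or a constant. We contract these chains and renumber the nodes in $\TCO$, which leaves a formula of size $O(2^D)$. By (F2) and (F4), all orientations in all bands are computed in parallel in depth $O(D^{\beta+\eta})$.

\smallskip\noindent\emph{Evaluation.}
Process the bands from the bottom up. Let $\omega(v)$ be the first coordinate of the value of $v$ if $o(v)=1$, and the second coordinate if $o(v)=0$. It is known for children outside $V$. Inside $V$ it obeys the following rules.
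\begin{itemize}
\item At a source $\src^j_c$ we have $\omega(v)=c$.
\item At a $\ser$ node with $o(v)=1$, and at a $\pll$ node with $o(v)=0$, both children have the orientation of $v$, and $\omega(v)$ is the sum of their $\omega$-values.
\item At any other node, $\omega(v)=\omega(u)$ for the leftmost child $u$ with $o(u)=o(v)$.
\end{itemize}
As in the case $j=r$, these rules give $\omega$ in constant depth. The value of a node $\diag^j$ is the $\omega$-value of its child, whatever the orientation of that child. So $V$ is now $j$-prepared, and the induction hypothesis evaluates it in depth $O(D^{\alpha_{r-j}+\eta})$.

\smallskip
The size stays polynomial. By \eqref{E balance} the total depth is
\[
O\bigl(D^{\beta+\eta}+(k/D+1)D^{\alpha_{r-j}+\eta}\bigr)=O(k^{\alpha_{r-j+1}+\eta}).\qedhere
\]
\end{proof}

For the lower bound, a \emph{formula} is built from literals and constants by binary $\wedge$ and $\vee$. Its size $|\Phi|$ is its number of leaves, and negations are pushed to the leaves. A \emph{template} is an expression in which some occurrences of the constants $0,1$ are replaced by literals. It \emph{computes} a function if it is defined and has the value of that function under every assignment. Let $S_r(s)$ be the least number such that every formula of size at most $s$ is computed by a template for $\cN_r$ with at most that many nodes, or $\infty$ if there is no such number. Thus $S_r(1)=1$.

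The first step lowers the rank of a template to $1$, by following the Karchmer--Wigderson protocol of the formula.

\begin{lem}\label{L rank}
Every formula of size at most $s$ is computed by a template of rank $1$ with $O(s\cdot S_r(s))$ nodes.
\end{lem}

\begin{proof}
Let $\Phi,U,V$ be formulas with $|\Phi|+|U|\le s$ and $|\Phi|+|V|\le s$. Here $U$ and $V$ may be the empty conjunction, of size $0$. By induction on $\Phi$ we construct a network template $W[\Phi;U,V]$ of rank $1$ that computes the pair $(\Phi\wedge U,\ \neg\Phi\wedge V)$.

If $\Phi$ is a leaf, take $\src^1_0(\neg\Phi,E_1,E_2)$, where $E_1$ and $E_2$ are smallest templates for $\Phi\wedge U$ and $\neg\Phi\wedge V$. Otherwise take
\begin{align*}
W[\Phi_1\wedge\Phi_2;U,V]&=\pll^1\bigl(W[\Phi_1;\Phi_2\wedge U,\,V],\ W[\Phi_2;\Phi_1\wedge U,\,\Phi_1\wedge V]\bigr),\\
W[\Phi_1\vee\Phi_2;U,V]&=\ser^1\bigl(W[\Phi_1;U,\,\neg\Phi_2\wedge V],\ W[\Phi_2;\neg\Phi_1\wedge U,\,\neg\Phi_1\wedge V]\bigr).
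\end{align*}
In the first line, both first coordinates equal $\Phi_1\wedge\Phi_2\wedge U$. The second coordinates are $\neg\Phi_1\wedge V$ and $\Phi_1\wedge\neg\Phi_2\wedge V$, and they add up to $\neg(\Phi_1\wedge\Phi_2)\wedge V$. The second line is dual. The size conditions are preserved, and the construction introduces $|\Phi|$ sources, each with $O(S_r(s))$ nodes.

For empty $U$ and $V$ we get a network $W$ that computes $(\Phi,\neg\Phi)$. Let $E$ be a smallest template for $\Phi$. The source $\src^1_1(0,E,1)$ computes $(\Phi,1)$. Hence $\pll^1(W,\src^1_1(0,E,1))$ computes $(\Phi,\Phi)$, and we apply $\diag^1$.
\end{proof}

\begin{prop}\label{P Nlower}
We have $\log S_r(s)=O(\log^{1+1/r}s)$. Consequently, $\de(\cN_r)\ge\beta-\frac1{r+1}$.
\end{prop}

\begin{proof}
A formula $\Phi$ of size $s\ge2$ has a subformula $\Gamma$ of size between $s/3$ and $2s/3$~\cite{Spi71}. Then
\begin{equation}\label{E spira}
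\Phi\equiv(\Gamma\wedge\Phi_1)\vee(\neg\Gamma\wedge\Phi_0),
\end{equation}
where $\Phi_i$ arises by setting $\Gamma$ to $i$ and simplifying. All three formulas have size at most $2s/3$. Applying $\mux$ to their templates from Lemma~\ref{L rank} gives $S_r(s)\le O(s)\cdot S_r(2s/3)$. So $S_r$ is finite, and the claimed bound holds for $r=1$.

Let $r\ge2$ and $\kappa\ge1$. Iterating \eqref{E spira} $\kappa$ times, we obtain $\Phi$ from a formula $\Psi$ of size at most $4^\kappa$ by substituting formulas of size at most $s'=\max\{1,(2/3)^\kappa s\}$ for its variables. Take a smallest template for $\Psi$ in the syntax of $\cN_{r-1}$, and raise the rank of every operation symbol by one. Then replace each literal by the template of rank $1$ that Lemma~\ref{L rank} gives for the corresponding formula or its negation. All rank conditions of $\cN_r$ hold. Therefore
\[
S_r(s)\le S_{r-1}(4^\kappa)\cdot O(s)\cdot S_r(s').
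\]
For a given $s$ choose $\kappa=\lceil\log^{1-1/r}s\rceil$. By induction on $r$ we have $S_{r-1}(4^\kappa)=s^{O(1)}$. After $O(\log^{1/r}s)$ applications of the inequality with this $\kappa$, the argument reaches $1$. This proves the bound.

Hence every formula of depth at most $\log^{r/(r+1)}n$ has a template of size $n^{O(1)}$. It is thus evaluated by one query to $\cN_r$, each letter of which depends on at most one variable. Cut an $\NCI$ circuit into $O(\log^{1/(r+1)}n)$ layers of this depth. If $\cN_r\in\TC^\delta$, we can evaluate each layer in threshold depth $O(\log^\delta n)$. So $\NCI\subseteq\TC^{\delta+1/(r+1)}$.
\end{proof}

\section{Proof of Theorem~\ref{T undec}}\label{S undec}

An instance of Post's correspondence problem~\cite{Pos46} is a finite list $(u_i,v_i)_{i\in I}$ of pairs of non-empty words over $\{1,2\}$. For $w=i_1\cdots i_n\in I^*$ write $u_w=u_{i_1}\cdots u_{i_n}$ and $v_w=v_{i_1}\cdots v_{i_n}$. A \emph{solution} is a non-empty word $w$ with $u_w=v_w$.

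Let $[u]$ be the number that $u$ denotes in base $3$. Since the digit $0$ is not used, $[u]$ determines $u$. Put $R=3^{m+1}$, where $m$ is the largest length of a word in the instance.

\subsection*{The language}
For each $w=i_1\cdots i_n\in I^+$ we define a partial Boolean function $G_w$. Its input consists of three bits $s_1,s_2,s_3$ followed, for each $j\in[1,n]$, by two blocks of $2R$ bits. Let $\sigma_j$ and $\tau_j$ be the sums of these two blocks, each decreased by $R$. Let $y$ be the majority of $s_1,s_2,s_3$. Define \emph{carries} by $c_0=c'_0=0$ and
\begin{equation}\label{E carry}
c_j=3^{|u_{i_j}|}c_{j-1}+[u_{i_j}]\,y+\sigma_j,\qquad
c'_j=3^{|v_{i_j}|}c'_{j-1}+[v_{i_j}]\,y+\tau_j.
\end{equation}
The function $G_w$ is defined if all carries are in $\{0,1\}$ and $c_n=c'_n$. Its value is then $y$.

Unfolding \eqref{E carry} gives
\begin{equation}\label{E linear}
c_n-c'_n=([u_w]-[v_w])\,y+\sum_{j=1}^n\Bigl(3^{|u_{i_{j+1}\cdots i_n}|}\sigma_j-3^{|v_{i_{j+1}\cdots i_n}|}\tau_j\Bigr).
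\end{equation}

An \emph{expression} is a constant $0$ or $1$, or has the form
\[
\langle\,E\,E\,E\ \ i_1\,E^{4R}\ \cdots\ i_n\,E^{4R}\,\rangle\qquad(n\ge1),
\]
where each $E$ stands for an arbitrary expression. Its value is $G_{i_1\cdots i_n}$ applied to the values of the subexpressions, and is undefined if one of those is. Let $L$ be the set of expressions with value $1$. The brackets are the only call and return letters.

A finite automaton can compute $G_w$ while reading the letters $i_j$ and the input bits in this order. It stores $y$, two carries, the current letter $i_j$ and bounded counters. A DVPA for $L$ simulates this automaton, pushing its state at an opening bracket and resuming it at the matching closing bracket. This DVPA is computable from the instance.

\begin{lem}
If the instance has no solution, then $L\in\TCO$.
\end{lem}

\begin{proof}
For every $w\in I^+$ we have $[u_w]\ne[v_w]$. Setting \eqref{E linear} to zero and solving for $y$, we obtain a rational affine function $\widetilde G_w$ of the input bits that agrees with $G_w$ wherever $G_w$ is defined. By (F1) its coefficients are computable from $w$ in $\TCO$.

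Given an input word, check its syntax. Let $z(v)$ be the rational value of a node $v$ when every $G_w$ is replaced by $\widetilde G_w$. It is a sum over the nodes $v'$ in the subtree of $v$. The summand is the constant term at $v'$ multiplied by the coefficients on the path from $v$ to $v'$. So all $z(v)$ are computable in $\TCO$, as fractions.

Accept if all $z(v)$ are in $\{0,1\}$, at every inner node the function $G_w$ is defined on the $z$-values of the children, and the root has $z$-value $1$. The second condition is in $\TCO$, since each carry is a sum like the one in \eqref{E linear}. By induction on the expression, the first two conditions hold exactly if it is defined, and then $z$ gives the true values.
\end{proof}

\begin{lem}
If the instance has a solution, then $L$ is $\NCI$-complete.
\end{lem}

\begin{proof}
Let $w$ be a solution, of length $n$. Regard $G_w$ as the only operation of an algebra on $\{0,1,\bot\}$, where $\bot$ stands for undefined and is absorbing. We show that the scheme consisting of a single $G_w$, with all leaf sets equal to $\{0,1\}$, blurs $\{0,1\}$ over $\Z$. Then the singletons and $\{0,1\}$ form a tangle. The terms of Proposition~\ref{P hard} have a value in $\{0,1\}$, so none of their leaves takes the value $\bot$. Written as expressions, they reduce every language in $\NCI$ to $L$.

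Let $H\subseteq\Z^{3+4Rn}$ be the set of integer input vectors for which the sum over $j$ in \eqref{E linear} is zero. Since $[u_w]=[v_w]$, both $X_0$ and $X_1$ are contained in $H$. Fix $y\in\{0,1\}$. It suffices to show that $X_y$ is non-empty and that every $x\in H$ is an integer affine combination of elements of $X_y$. Indeed, on Boolean vectors $\hat x$ is an affine function of $x$.

With this fixed $y$, the recurrences \eqref{E carry} assign carries to every integer input vector. The carries are an affine function of the vector, and they determine all $\sigma_j$ and $\tau_j$. The set $H$ consists of the vectors with $c_n=c'_n$.

Every choice of carries in $\{0,1\}$ with $c_n=c'_n$ is realized by an element of $X_y$, because it requires only values with $|\sigma_j|,|\tau_j|<2\cdot3^m<R$. In particular, $X_y$ is non-empty. These choices generate all integer carry vectors with $c_n=c'_n$ by integer affine combinations. So, given $x\in H$, some integer affine combination $x'$ of elements of $X_y$ has the same carries as $x$. Then $x-x'$ has sum zero in each block.

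It remains to show that $x-x'$ is an integer combination of differences of elements of $X_y$. Take an element of $X_y$ with $s_1=s_2=s_3=y$. Flipping one of these three bits keeps it in $X_y$, which yields the first three unit vectors. Each block of this element contains both a $0$ and a $1$, and permuting a block also keeps the element in $X_y$. This yields the difference of any two unit vectors in one block. Together these vectors generate $x-x'$.
\end{proof}

\section{Conclusion}\label{S concl}

Every VPL is $\NCI$-complete or has threshold circuits of depth $O(\log^\delta n)$ for some $\delta<1$. If $\beta>0$, then tangles in the context algebra mark the border exactly. The other two features of the regular case are lost. There are intermediate languages unless $\beta=0$, and membership in $\TCO$ is undecidable unless $\TCO=\NCI$.

Some questions remain. Does $\TCO\ne\NCI$ alone imply that the dichotomy fails? If $\beta=1$, which numbers are depth exponents of VPLs, and is every VPL with exponent $0$ in $\TCO$? It would also be useful to identify natural classes of algebras for which being tangled is decidable.

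\end{document}
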